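\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Minimal sets of BS-actions]{Minimal sets of Baumslag-Solitar actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f,h$ be homeomorphisms of a compact surface such that $hfh^{-1}=f^n$, with $n\geq2$. Guelman and Liousse showed that, on the torus, some minimal set of this $BS(1,n)$-action is fixed pointwise by a power of $f$, and they asked whether there can be minimal sets outside the periodic points of $f$.

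We prove that, on every compact surface, a single power of $f$ fixes every minimal set pointwise. No regularity is assumed. When the surface is closed and orientable and $f$ is isotopic to the identity, we find the optimal power. The result fails on the sphere for the groups $BS(m,n)$ with $|m|,|n|\geq2$.
\end{abstract}

\maketitle

\section{Introduction and statements}

Lima \cite{Li} and Plante \cite{Pl} proved that connected abelian and nilpotent Lie groups acting on a closed surface of non-zero Euler characteristic have a global fixed point, and that solvable ones need not. For a solvable group one can still try to locate the minimal sets, that is, the non-empty compact invariant sets containing no smaller one. We do this for
$$BS(1,n)=\langle a,b\mid aba^{-1}=b^n\rangle,\qquad n\geq 2 .$$
An \emph{action} $\langle f,h\rangle$ will be a pair of homeomorphisms with $hfh^{-1}=f^n$. It need not be faithful. We write $\fix(f)$ and $\per(f)$ for the sets of fixed and periodic points of $f$.

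Guelman and Liousse \cite[Theorems 3 and 4]{GL} proved that for an action on $\TT^2$ there is $N\geq1$ such that $\fix(f^N)$ contains \emph{some} minimal set. The same holds on other closed surfaces, see \cite{GL2}. For $C^1$ actions, with an extra hypothesis on the sphere, they showed that \emph{every} minimal set lies in some $\fix(f^N)$ \cite[Corollary 3]{GL}. That proof uses a theorem of Franks and Handel \cite{FH}, which puts the support of each $f$-invariant measure in $\fix(f^N)$. This property fails for homeomorphisms (Section \ref{twist}), and the second open question of \cite{GL} asks whether a continuous action on $\TT^2$ can have minimal sets outside $\per(f)$. Later work on continuous actions has concerned the cases where $h$ is pseudo-Anosov \cite{AGX,GL2} or linear \cite{AGRX}.

Our main result answers this question in the negative, on all compact surfaces.

\begin{theo}\label{main}
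Let $\langle f,h\rangle$ be an action of $BS(1,n)$ on a compact connected surface, orientable or not, with or without boundary. There is $N\geq1$, depending only on $n$ and on the isotopy classes of $f$ and $h$, such that every minimal set of the action is contained in $\fix(f^N)$.
\end{theo}

It follows from a more precise statement.

\begin{theo}\label{sharp}
Let $S$ be a closed orientable surface, $\langle f,h\rangle$ an action on $S$ with $f$ isotopic to the identity, and $K$ a minimal set.
\begin{enumerate}
\item If $S$ has genus at least $2$, then $K\subset\fix(f)$.
\item If $S=\TT^2$, every point of $K$ has $f$-period exactly $d$, where $d$ is the order in $\RR^2/\ZZ^2$ of the unique rotation vector of $f$. It divides $\det(h_*-n\,\mathrm{Id})\neq0$, where $h_*$ is the action of $h$ on $H_1(\TT^2;\ZZ)$.
\item If $S=S^2$, all points of $K$ have the same $f$-period, which divides $n-1$ or $n+1$. Both $n-1$ and $n+1$ occur for faithful actions.
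\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
Let $\langle f,h\rangle$ be an action on a compact connected surface.
\begin{enumerate}
\item If the union of the minimal sets is dense, the action is not faithful. This applies to distal actions and to actions whose finite orbits are dense.
\item The restriction of the action to a non-empty compact invariant set is never free. In particular, for a prime $p\nmid n$, the action of $x\mapsto x+1$ and $x\mapsto nx$ on the $p$-adic integers does not embed equivariantly in the surface.
\end{enumerate}
\end{coro}

Theorem \ref{main} does not extend to the non-solvable groups $BS(m,n)=\langle a,b\mid ab^ma^{-1}=b^n\rangle$.

\begin{theo}\label{nonsolv}
If $|m|,|n|\geq2$, then $BS(m,n)$ has an action on $S^2$ with a minimal set that is not contained in $\per(b)$.
\end{theo}

Here is the idea of the proof of Theorem \ref{sharp}. Suppose that a compact invariant set $K$ avoids $\fix(f)$. A transverse foliation shows that the $f$-invariant measures on $K$ turn around fixed points. Applying $h^{-1}$ multiplies the speed of turning by $n$, while compactness bounds it. In positive genus this gives a contradiction, after passing to a double cover. On the sphere the speed must be measured against a third fixed point, and a different argument is needed when $h^{-1}$ contracts $\fix(f)$ to a single point.

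Several ingredients come from earlier work. Rescaling a homogeneous conjugacy invariant is the method of \cite{GL} for rotation sets and of Polterovich \cite{Po} for the flux. The study of the extremal regions of a dual function is due to Le Calvez \cite{LC1,LC2}. Our linking numbers are a version of the action differences of Wang \cite{Wa}. Lifting a compact set to the universal cover of the complement of the fixed points, in order to apply Brouwer's theorem, goes back to Brown \cite{Br}.

We do not settle the following stronger question: is every probability measure invariant under both $f$ and $h$ supported in $\fix(f^N)$? Our bound on linking numbers needs a support disjoint from the fixed points.

Section \ref{defs} contains definitions and tools. Section \ref{ex} gives examples and proves Theorem \ref{nonsolv}. In Section \ref{dual} we attach a dual function to an invariant measure. Theorem \ref{sharp} is proved in Sections \ref{genus} and \ref{sphere}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{end}.

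\section{Definitions and notations}\label{defs}

\subsection{$BS(1,n)$-actions}
We have $h^kfh^{-k}=f^{n^k}$ for $k\geq0$, and $\langle f^d,h^j\rangle$ is an action of $BS(1,n^j)$ for $d,j\geq1$. Hence $h^{-1}(\fix(f^d))\subset\fix(f^d)$. Also, if $\nu$ is an $f$-invariant measure, so is $\nu_k:=h^{-k}_*\nu$. For an action on a compact space we put
$$Z_d=\bigcap_{k\geq0}h^{-k}(\fix(f^d)).$$
The following lemma is essentially \cite[Theorem 4]{GL}.

\begin{lemm}\label{meet}
The set $Z_d$ is invariant under $f$ and $h$, and it contains every minimal set that meets $\fix(f^d)$. In particular, if a minimal set meets $\per(f)$, all its points are periodic with the same period.
\end{lemm}

\begin{proof}
The compact sets $h^{-k}(\fix(f^d))$ decrease, so $h(Z_d)=Z_d$. They are $f$-invariant because $fh^{-k}=h^{-k}f^{n^k}$. A compact invariant set that meets $\fix(f^d)$ meets each of them, hence meets $Z_d$.
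\end{proof}

\subsection{Isotopies and transverse foliations}
For an isotopy $I=(f_t)$ from the identity to $f$, let $I(x)$ be the path $t\mapsto f_t(x)$. We use the following results of B\'eguin, Crovisier and Le Roux \cite[Theorem 1 and Corollary 1.3]{BCL} and of Le Calvez \cite{LC1}.

\begin{theor}
Let $f$ be a homeomorphism of a closed oriented surface $S$ and let $X_0\subset\fix(f)$ be closed.
\begin{enumerate}
\item[(A)] If $f$ is isotopic to the identity relative to each finite subset of $X_0$, it is so relative to $X_0$.
\item[(B)] Let $I_0$ be an isotopy from the identity to $f$ fixing $X_0$ pointwise. There are a closed set $X\supset X_0$, an isotopy $I$ from the identity to $f$ fixing $X$ pointwise, and an oriented topological foliation $\mathcal F$ of $S\setminus X$, with the following properties. For $x\notin X_0$, the paths $I(x)$ and $I_0(x)$ are homotopic in $S\setminus X_0$. For $x\notin X$, the path $I(x)$ is not a contractible loop of $S\setminus X$, and it is homotopic in $S\setminus X$ to a path positively transverse to $\mathcal F$.
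\end{enumerate}
\end{theor}

Homotopies of paths always fix the endpoints. We call $(I,X,\mathcal F)$ a \emph{maximal extension} of $I_0$. We also use Brouwer's theorem: an orientation preserving homeomorphism of the plane with a non-empty compact invariant set has a fixed point.

\begin{lemm}\label{unlinked}
For an action on $S^2$ with $f$ orientation preserving, $f^d$ is isotopic to the identity relative to $Z_d$.
\end{lemm}

\begin{proof}
Let $P\subset Z_d$ be finite. The maps $h^{-k}f^dh^k$, $k\geq0$, fix $P$ pointwise and define a homomorphism from $\ZZ[1/n]$ to the pure mapping class group of $(S^2,P)$. By the Birman exact sequence, this group is an iterated extension of free groups. Every homomorphism from $\ZZ[1/n]$ to a free group is trivial, so ours is trivial too. Now apply (A).
\end{proof}

\subsection{Linking numbers}
Let $g$ be an orientation preserving homeomorphism of $\CC$, let $p\neq q$ be fixed points, and let $\mu$ be a $g$-invariant Radon measure whose support avoids $p$ and $q$. Let $E$ be the universal cover of the annulus $(\CC\cup\{\infty\})\setminus\{p,q\}$. Denote by $\tau$ the deck transformation given by a positive turn around $q$, and by $\hat g$ the lift of $g$ fixing the preimages of $\infty$.

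A \emph{sheet function} is a locally bounded Borel map $\sigma:E\to\ZZ$, constant near each preimage of $\infty$, with $\sigma\circ\tau=\sigma+1$. The function $\sigma\circ\hat g-\sigma$ descends to a locally bounded function $w$ on $\CC\setminus\{p,q\}$ that vanishes near $\infty$. We define
$$\Lambda(g,\mu;p,q)=\int w\,d\mu,\qquad \Lambda(g,\mu;p,p)=0 .$$
Changing $\sigma$ adds to $w$ a term $u\circ g-u$ with $u$ integrable, so $\Lambda$ does not depend on $\sigma$. Consequently, for $j\geq1$ and any orientation preserving homeomorphism $\varphi$,
\begin{equation}\label{nat}
\begin{aligned}
\Lambda(\varphi g\varphi^{-1},\varphi_*\mu;\varphi p,\varphi q)&=\Lambda(g,\mu;p,q),\\
\Lambda(g^j,\mu;p,q)&=j\,\Lambda(g,\mu;p,q).
\end{aligned}
\end{equation}
Thus $\Lambda$ makes sense on any oriented plane. On the sphere, we write $\Lambda_r$ for the linking number computed in the complement of a fixed point $r$. For a compactly supported probability $\mu$, it is the rotation number of $\mu$ in $S^2\setminus\{p,q\}$ for the lift fixing the preimages of $r$.

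The \emph{standard} sheet function is the difference between a continuous determination of $\frac1{2\pi}\arg\frac{z-q}{z-p}$ and its principal value. Its increment along a lift of a path $\beta$ is denoted by $\iota(\beta)$. It counts algebraically the crossings of $\beta$ with the segment $[p,q]$.

\begin{lemm}\label{bound}
Let $P\subset\fix(g)$ be compact and let $L\subset\CC$ be closed and disjoint from $P$. There are a compact set $B$ and a constant $C$ such that
$$|\Lambda(g,\mu;p,q)|\leq C\mu(B)$$
for all $p,q\in P$ and all invariant Radon measures $\mu$ supported in $L$.
\end{lemm}

\begin{proof}
Choose an isotopy $(g_t)$ of $\CC$ from the identity to $g$. For the standard sheet function, $w(z)$ counts the crossings of the path
$$t\longmapsto\frac{g_t(z)-g_t(q)}{g_t(z)-g_t(p)}$$
with the negative real axis. This ratio is continuous and non-zero on $[0,1]\times L\times P\times P$, and it tends uniformly to $1$ as $z\to\infty$. So $w|_L$ is bounded and vanishes outside a compact set, uniformly in $p$ and $q$.
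\end{proof}

\section{Examples}\label{ex}

\subsection{A twist}\label{twist}
On $\CC$, let $f_1(z)=e^{2\pi i/|z|}z$, with $f_1(0)=0$, and $h_1(z)=nz$. Then $h_1f_1h_1^{-1}=f_1^n$. Both maps extend by the identity to the circle at infinity, so this action can be inserted in a disc of any surface. It is faithful, since $f_1$ has infinite order. The map $f_1$ has periodic points of every period, and it acts on many circles as an irrational rotation. So Theorem \ref{main} has no analogue for the minimal sets or the invariant measures of $f$ alone.

\subsection{The periods $n-1$ and $n+1$ on the sphere}\label{periods}
Let $R$ be a rotation of order $d=n\pm1$. Let $J$ be the identity if $d=n-1$, and a half-turn exchanging the poles of $R$ if $d=n+1$. Then $JRJ^{-1}=R^n$. Choose a closed disc whose images under the finite group $\langle R,J\rangle$ are disjoint, and insert the previous example equivariantly in these discs. This gives an action $\langle f_1,h_1\rangle$ commuting with $R$ and $J$. The action $\langle Rf_1,Jh_1\rangle$ is faithful. A generic point outside the discs has a finite orbit and has period $d$ under $Rf_1$.

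\subsection{Proof of Theorem \ref{nonsolv}}
If $|m|=|n|$, let $b$ be an irrational rotation and let $a$ be the identity or a half-turn exchanging the poles. The equator is a minimal set with no periodic point.

Assume $|m|\neq|n|$. Exchanging $a$ and $a^{-1}$ if necessary, we may suppose $m/n\notin\ZZ$. Let $\beta$ be a homeomorphism of $S^2$ that rotates a northern cap by $2\pi/|m|$ and a southern cap by $2\pi/|n|$. Remove from each cap the orbit of a small open disc, and call $\Sigma$ the resulting sphere with $|m|+|n|$ holes. Choose a northern boundary circle $C$, a southern one $C'$, and a homeomorphism $\psi:C\to C'$. In $BS(m,n)\times\Sigma$ make the identifications
$$(\gamma b,x)\sim(\gamma,\beta x)\quad(x\in\Sigma),\qquad(\gamma a,x)\sim(\gamma,\psi x)\quad(x\in C).$$
They are compatible with the group relation, since $\beta^m|_C$ and $\beta^n|_{C'}$ are the identity. The quotient consists of copies of $\Sigma$ glued along the Bass-Serre tree $\mathcal T$. It is a planar surface with space of ends $\partial\mathcal T$, so its end compactification is a sphere \cite{Ri}, on which $BS(m,n)$ acts.

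The set $\partial\mathcal T$ is minimal. Indeed, let $(v,v')$ be an oriented edge. The generator of the stabilizer of $v'$ moves this edge, because $|m|,|n|\geq2$. So it sends every end that does not lie beyond $v'$ to one that does, and every orbit is dense.

Finally, if $b^j$ fixes the end of the ray $(a^k\langle b\rangle)_{k\geq0}$, then $a^{-k}b^ja^k\in\langle b\rangle$ for all $k\geq0$. This forces $j(m/n)^k\in\ZZ$ for all $k$, hence $j=0$. \qed

\section{The dual function of an invariant measure}\label{dual}

In this section $h$ plays no role. Let $(I,X,\mathcal F)$ be a maximal extension for a homeomorphism $f$ of a closed oriented surface $S$. The rotation vector $\rho(\nu)\in H_1(S;\RR)$ of an invariant probability $\nu$ is defined by $\langle\alpha,\rho(\nu)\rangle=\int(\int_{I(x)}\alpha)\,d\nu(x)$ for closed $1$-forms $\alpha$.

Let $\nu$ be ergodic, with support contained in $S\setminus X$. Partition the support, up to a null set, into finitely many Borel sets $K_i$ of positive measure and small diameter. Choose $z_i\in K_i$, and for $x\in K_i$ let $s(x)$ be the short geodesic from $z_i$ to $x$. A positively transverse path remains so, up to homotopy, when its endpoints are moved slightly. So, by compactness, if the diameters are small enough, all the paths
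$$s(x)\cdot I(x)\cdot s(f(x))^{-1},\qquad x\in K_i\cap f^{-1}(K_j),$$
are homotopic in $S\setminus X$ to one positively transverse path $e_{ij}$. Put
$$c=\sum c_{ij}\,e_{ij},\qquad c_{ij}=\nu(K_i\cap f^{-1}(K_j)),$$
and let $\Gamma$ be the union of the paths $e_{ij}$ with $c_{ij}>0$. Since $\nu$ is invariant, $c$ is a cycle, and thus a positive linear combination of finitely many positively transverse loops. Its homology class is $\rho(\nu)$. Since $\nu$ is ergodic, $\Gamma$ is connected.

Assume that $\rho(\nu)=0$. Then there is a locally constant \emph{dual function} $\delta:S\setminus\Gamma\to\RR$, unique up to an additive constant, whose increment along a path is the algebraic intersection number of this path with $c$. We choose the sign so that $\delta$ does not decrease along the leaves.

\begin{lemm}\label{extremal}
The function $\delta$ takes finitely many values and is not constant. A component $W$ of $S\setminus\Gamma$ on which $\delta$ is maximal or minimal either meets $X$ or is not simply connected. In particular, if $S=S^2$, then $\delta$ is not constant on $X$.
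\end{lemm}

\begin{proof}
Each $y\in\Gamma$ has a flow box, with vertical leaves, in which $c$ consists of finitely many graphs passing through $y$ and crossing the box from side to side. In this box, $\delta(z)$ is a constant plus the total weight of the graphs lying below $z$. So $\delta$ takes finitely many values, and it increases strictly whenever a leaf crosses $\Gamma$.

Suppose that $\delta$ is maximal on $W$ and that $W\cap X=\emptyset$. A positive half-leaf starting in $W$ cannot meet $\Gamma$. It cannot accumulate on $\Gamma$ either, since it would then run through one of the above boxes and cross $\Gamma$. So it is relatively compact in $W$. By the Poincar\'e-Bendixson theorem, this is impossible for a non-singular foliation of a plane. Hence $W$ is not simply connected. For a minimum, use negative half-leaves.

On $S^2$, all components of the complement of the connected set $\Gamma$ are simply connected. So $\delta$ attains both its extreme values on $X$.
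\end{proof}

In positive genus, we identify the universal cover $\tilde S$ with $\CC$. We denote by $\tilde f$ the lift of $f$ given by $I$, and by $\tilde\nu$ the Radon measure that lifts $\nu$.

\begin{lemm}\label{link}
Let $p\neq q$ be points of $X$.
\begin{enumerate}
\item If $S$ has positive genus, $\Lambda(\tilde f,\tilde\nu;\tilde p,\tilde q)=\pm(\delta(q)-\delta(p))$ for all lifts $\tilde p,\tilde q$.
\item If $S=S^2$, the rotation number of $\nu$ in $S^2\setminus\{p,q\}$, for the lift given by $I$, is $\pm(\delta(q)-\delta(p))$. It equals $\Lambda_r(f,\nu;p,q)$ for every $r\in X\setminus\{p,q\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The lifted isotopy $\tilde I$ fixes $\tilde p$ and $\tilde q$, so $w(z)=\iota(\tilde I(z))$ for the standard sheet function. For $z$ above $x\in K_i\cap f^{-1}(K_j)$, let $\tilde s(z)$ be the lift of $s(x)$ ending at $z$, and let $\tilde e(z)$ be the lift of $e_{ij}$ with the same origin as $\tilde s(z)$. The function $u(z)=\iota(\tilde s(z))$ is bounded and has compact support, and
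$$\iota(\tilde e(z))=u(z)+w(z)-u(\tilde f(z)).$$
Integrating, we see that $\Lambda(\tilde f,\tilde\nu;\tilde p,\tilde q)$ is the intersection number of the full lift of $c$ with $[\tilde p,\tilde q]$. Up to sign, this is $\delta(q)-\delta(p)$.

(2) The same computation shows that the rotation number is the class of $c$ in $H_1(S^2\setminus\{p,q\};\RR)$, which is $\pm(\delta(q)-\delta(p))$. The lift given by $I$ fixes the preimages of $r$.
\end{proof}

\section{Surfaces of positive genus}\label{genus}

Let $\langle f,h\rangle$ be an action on a closed oriented surface $S$ of positive genus, with $f$ isotopic to the identity. Let $\tilde f$ be the lift given by an isotopy and let $\tilde h$ be any lift of $h$. Denote by $\mathcal R$ the compact set of rotation vectors of the $f$-invariant probabilities. On the torus, the first assertion below is \cite[Proposition 4.2]{GL}.

\begin{prop}\label{rot}
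The set $\mathcal R$ is a single rational point $\omega$. In genus at least $2$ we have $\omega=0$, and on the torus $(h_*-n\,\mathrm{Id})\omega\in\ZZ^2$. If $\omega=0$, then $\tilde h\tilde f\tilde h^{-1}=\tilde f^n$ and $\tilde f$ has a fixed point.
\end{prop}

\begin{proof}
The maps $\tilde h\tilde f\tilde h^{-1}$ and $\tilde f^n$ lift $f^n$ and commute with the deck group, so they differ by a central deck transformation. This is a translation by some $v\in\ZZ^2$ on the torus. Otherwise it is trivial, and we put $v=0$. Thus $h_*\mathcal R=n\mathcal R+v$.

Every eigenvalue $\lambda$ of $h_*$ is an algebraic unit, and so is $\lambda\bar\lambda$. Hence $|\lambda|\neq n$. In particular there is a unique $\omega$ with $h_*\omega=n\omega+v$, and it is rational. The compact set $\mathcal R-\omega$ is preserved by $h_*/n$, so all positive and negative powers of $h_*/n$ are uniformly bounded on its linear span. If this span were non-zero, $h_*$ would have an eigenvalue of modulus $n$. So $\mathcal R=\{\omega\}$.

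If $\omega=0$ then $v=0$. A fixed point of $\tilde f$ is given by the Lefschetz-Nielsen theorem in genus at least $2$. On the torus it is given by Franks' theorem \cite[Theorem 3.5]{Fr}, since there is an ergodic measure with zero rotation vector.
\end{proof}

\begin{prop}\label{pos}
If $\omega=0$, every non-empty compact set $K$ invariant under $f$ and $h$ meets $\fix(f)$.
\end{prop}

\begin{proof}
Suppose that $K\cap\fix(f)=\emptyset$. Replacing $h$ by $h^2$, we may assume that $h$ preserves the orientation. Take a maximal extension $(I,X,\mathcal F)$ of the isotopy. The set $X$ is not empty, because $\tilde f$ has a fixed point. Let $\nu$ be an ergodic $f$-invariant probability on $K$, with cycle $c$ and dual function $\delta$.

\smallskip
\emph{Step 1: $\delta$ is constant on $X$.}
Fix a compact set $D\subset\tilde S$ that projects onto $S$, and let $p\neq q$ be in $X$. For each $k\geq0$, choose lifts $\tilde p,\tilde q$ such that $\tilde p_k=\tilde h^{-k}(\tilde p)$ and $\tilde q_k=\tilde h^{-k}(\tilde q)$ belong to $D$. These points are fixed by $\tilde f$, and $\nu_k$ is an $f$-invariant probability on $K$. By \eqref{nat} and Lemma \ref{link},
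$$\Lambda(\tilde f,\tilde\nu_k;\tilde p_k,\tilde q_k)=\Lambda(\tilde f^{n^k},\tilde\nu;\tilde p,\tilde q)=\pm n^k(\delta(q)-\delta(p)).$$
Apply Lemma \ref{bound} with $P=D\cap\fix(\tilde f)$ and $L$ the preimage of $K$. The lifts of probabilities have uniformly bounded mass on any compact set, so the left-hand side is bounded in $k$. Hence $\delta(p)=\delta(q)$.

\smallskip
\emph{Step 2: a double cover.}
Let $\delta_0$ be the value of $\delta$ on $X$. By Lemma \ref{extremal}, $\delta$ takes an extreme value $\delta_1\neq\delta_0$ on a component $W$ of $S\setminus\Gamma$, which is disjoint from $X$ and not simply connected.

There is a simple closed curve $\lambda\subset W$ that does not separate $S$. This is clear if $W$ has positive genus. If $W$ is planar, take $\lambda$ essential in $W$. Both components of $W\setminus\lambda$ then accumulate on the connected set $\Gamma$, so $S\setminus\lambda$ is connected.

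Let $S'\to S$ be the connected double cover defined by intersection with $\lambda$ modulo $2$. The preimage of $S\setminus\lambda$ consists of two copies $S_0,S_1$ of it. The triple $(I,X,\mathcal F)$ lifts to $(I',X',\mathcal F')$, and $\tilde f$ induces a lift $f'$ of $f$. The group $\pi_1(S)$ has finitely many subgroups of index $2$, so some power $\tilde h^j$ induces a homeomorphism $h'$ of $S'$. Then $\langle f',h'\rangle$ is an action of $BS(1,n^j)$, and it preserves the preimage of $K$, which avoids $\fix(f')$.

Let $c'$ be the lift of $c$ contained in $S_0$. Lift each $z_i$ to $S_0$, and lift each $x\in K_i$ by following $s(x)$ from this point. Since the paths $e_{ij}$ of $c$ lift inside $S_0$, this section conjugates $f$ to $f'$ almost everywhere. It sends $\nu$ to an ergodic $f'$-invariant probability whose cycle is $c'$.

Define $\delta'$ to be the lift of $\delta$ on $S_0$, and the constant $\delta_1$ on $S'\setminus S_0$. As $\delta=\delta_1$ near $\lambda$, this function is locally constant off $c'$, and its jumps are given by intersection with $c'$. So $c'$ is null-homologous and $\delta'$ is its dual function. Step 1, applied in $S'$, shows that $\delta'$ is constant on $X'$. But $\delta'$ takes the values $\delta_0$ and $\delta_1$ at the two lifts of a point of $X$, a contradiction.
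\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, (1) and (2)]
Item (1) follows from Propositions \ref{rot} and \ref{pos} and Lemma \ref{meet}.

On the torus, the order $d$ of $\omega$ modulo $\ZZ^2$ divides $\det(h_*-n\,\mathrm{Id})$, by Proposition \ref{rot}. The map $f^d$ has a lift with rotation vector $0$. Proposition \ref{pos}, applied to $\langle f^d,h\rangle$, shows that $K$ meets $\fix(f^d)$. So $K\subset\fix(f^d)$ by Lemma \ref{meet}. Conversely, a point of period $d'$ gives $d'\omega\in\ZZ^2$, so $d$ divides $d'$.
\end{proof}

\section{The sphere}\label{sphere}

\begin{prop}\label{sph}
Let $\langle f,h\rangle$ be an action on $S^2$ by orientation preserving homeomorphisms. Every non-empty compact invariant set $K$ meets $\per(f)$.
\end{prop}

We argue by contradiction, and assume in Sections \ref{three}--\ref{one} that $K\cap\per(f)=\emptyset$. This assumption persists when $f$ and $h$ are replaced by positive powers. The sets $Z_d$ are non-empty, they satisfy $Z_d\subset Z_{dd'}$, and they do not change when $h$ is replaced by a positive power. There are three cases. In each of them we construct a dual function that is constant on $X$, contrary to Lemma \ref{extremal}. For a point $p$ we write $p_k=h^{-k}(p)$.

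\subsection{Some $Z_d$ has at least three points}\label{three}
Replacing $f$ by $f^d$, we assume $d=1$. By Lemma \ref{unlinked}, there is a maximal extension with $X\supset Z_1$. Let $\nu$ be an ergodic $f$-invariant probability on $K$, with dual function $\delta$. Fix three points of $Z_1$ at mutual distances greater than some $2\varepsilon>0$.

Let $p\neq q$ be in $X$. One of the three points, say $r$, is at distance at least $\varepsilon$ from both $p_k$ and $q_k$ for infinitely many $k$. For these $k$, the point $h^k(r)\in Z_1$ belongs to $X\setminus\{p,q\}$. By \eqref{nat} and Lemma \ref{link},
\begin{equation}\label{scale}
\Lambda_r(f,\nu_k;p_k,q_k)=\Lambda_{h^k(r)}(f^{n^k},\nu;p,q)=\pm n^k(\delta(q)-\delta(p)).
\end{equation}
The left-hand side is bounded, by Lemma \ref{bound} in the plane $S^2\setminus\{r\}$. So $\delta$ is constant on $X$.

\subsection{The largest cardinality of the sets $Z_d$ is two}
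After passing to powers, $Z_d=\{r,r'\}$ for all $d$, and $h$ fixes $r$ and $r'$. Lift $f$ to the universal cover of the annulus $S^2\setminus\{r,r'\}$. The compact set $\mathcal R\subset\RR$ of rotation numbers of the $f$-invariant probabilities on $K$ satisfies $\mathcal R=n\mathcal R+v$ for some $v\in\ZZ$. So $\mathcal R=\{v/(1-n)\}$. Replacing $f$ by $f^{n-1}$, we can choose the lift so that $\mathcal R=\{0\}$.

Take an isotopy fixing $r$ and $r'$ that induces this lift, a maximal extension of it, and an ergodic probability $\nu$ on $K$. By Lemma \ref{link}, $\delta(r)=\delta(r')$. Let $p\in X\setminus\{r,r'\}$. Exchanging $r$ and $r'$ if necessary, a subsequence of $(p_k)$ stays away from $r$. Then \eqref{scale}, with $q=r'$, and Lemma \ref{bound} give $\delta(p)=\delta(r')$. So $\delta$ is constant on $X$.

\subsection{All the sets $Z_d$ are reduced to one point}\label{one}
This point does not depend on $d$. We place it at infinity and work in $\CC$. The following property holds.

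\smallskip
$(*)$ \emph{For each $d$ there are a multiple $M$ of $d$ and open topological discs $D\subset D'\subset\CC\setminus\fix(f^d)$ such that $K\subset D$ and $f^M(D)\subset D'$.}

\smallskip
Indeed, take round discs $B\supset K$ and $B'\supset B\cup f^d(B)$. The sets $h^{-k}(\fix(f^d))$ decrease to $\{\infty\}$, so one of them avoids $B'$. Put $D=h^k(B)$, $D'=h^k(B')$ and $M=dn^k$.

In particular, $K$ lies in a single component $V$ of $\CC\setminus\fix(f)$, and $f(V)=V$. Let $\pi:\tilde V\to V$ be the universal cover. It is a plane, and its deck group is torsion free and acts properly. The lifts of $f$ to $\tilde V$ have no fixed point. By Brouwer's theorem, \emph{no positive power of a lift of $f$ has a non-empty compact invariant set}. Put $Y_d=\pi^{-1}(\fix(f^d))$. This set is invariant under all lifts of powers of $f$.

\begin{lemm}\label{virtual}
For each $d$ there are a multiple $M$ of $d$, a lift $g$ of $f^M$, and a compact $g$-invariant set $L\subset\tilde V$ with $\pi(L)=K$, such that:
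\begin{enumerate}
\item $g$ commutes with every lift $\varphi$ of $f$ satisfying $\varphi(L)\cap L\neq\emptyset$;
\item for $j\geq1$ and $p,q\in\fix(g^j)\cap Y_d$, the number $\Lambda(g^j,\mu;p,q)$ is the same for all $g^j$-invariant probabilities $\mu$ on $L$.
\end{enumerate}
\end{lemm}

\begin{proof}
Lift $K\subset D\subset D'$, given by $(*)$, homeomorphically to $L\subset\tilde D\subset\tilde D'$. Let $g_0$ be the lift of $f^M$ with $g_0(\tilde D)\subset\tilde D'$. Then $g_0(L)=L$. The lifts $\varphi$ in (1) form a finite set, which is preserved under conjugation by $g_0$. So a positive power $g$ of $g_0$ satisfies (1). We replace $M$ by the corresponding multiple.

A path in $\tilde D$ with endpoints in $L$ is sent by $g_0$ to a path in $\tilde D'$. The latter is homotopic in $\tilde D'$, hence in $\tilde V\setminus Y_d$, to a path in $\tilde D$. Since $g_0$ preserves $Y_d$, the same conclusion holds, by induction, for all positive powers of $g_0$.

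Now let $p\neq q$ be as in (2), and let $\hat L$ be the copy of $L$ in a lift of $\tilde D$ to the cover $E$ that defines $\Lambda$. By the previous paragraph, the lift of $g^j$ to $E$ sends $\hat L$ into a single translate $\tau^i(\hat L)$. For a sheet function that vanishes on $\hat L$, we get $w=i$ on $L$. This proves (2).
\end{proof}

The conclusions of the lemma persist if $g$ is replaced by a positive power, or if $(g,L)$ is conjugated by a deck transformation. We apply it twice.

\smallskip
\emph{Step 1: a lift with an unbounded set of fixed points.}
Let $(M_1,g_1,L_1)$ be given by the lemma for $d=1$. Choose a lift $\varphi_1$ of $f$ with $\varphi_1(L_1)\cap L_1\neq\emptyset$. The deck transformation $T_1=\varphi_1^{M_1}g_1^{-1}$ commutes with $g_1$. It is non-trivial, since $g_1$ preserves $L_1$ and $\varphi_1^{M_1}$ does not. The set $\fix(g_1)$ is non-empty by Brouwer's theorem, and it is $T_1$-invariant. Hence it is not compact.

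\smallskip
\emph{Step 2: an ergodic $g_1$-invariant probability $\mu_1$ on $L_1$ such that}
\begin{equation}\label{zero}
\Lambda(g_1,\mu_1;p,q)=0\qquad\text{for all }p,q\in\fix(g_1).
\end{equation}
Let $(M_2,g_2,L_2)$ be given by the lemma for $d=M_1$. We may assume that $L_1\cap L_2$ contains a point $x$. Put $g=g_1^{M_2/M_1}$. Each deck transformation $g_2^jg^{-j}$ sends $g^j(x)\in L_1$ into $L_2$, so there are only finitely many of them. Hence $g^i=g_2^i$ for some $i\geq1$. Replacing $g_2$ by $g_2^i$ and $M_2$ by $iM_2$, we may assume that $g_2=g_1^e$ for some $e\geq1$.

Let $\varphi$ be a lift of $f$ with $\varphi(x)\in L_2$. It commutes with $g_2$, so the non-empty compact set $L_1\cap L_2\cap\varphi^{-1}(L_2)$ carries an ergodic $g_2$-invariant probability $\mu$. Both $\mu$ and $\varphi_*\mu$ are $g_2$-invariant probabilities on $L_2$. The set $Y=\fix(g_2)\cap Y_{M_1}$ is $\varphi$-invariant and contains $\fix(g_1)$. For $p,q\in Y$, Lemma \ref{virtual}(2) and \eqref{nat} give
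$$\Lambda(g_2,\mu;\varphi p,\varphi q)=\Lambda(g_2,\varphi_*\mu;\varphi p,\varphi q)=\Lambda(g_2,\mu;p,q).$$
As in Step 1, $T=\varphi^{M_2}g_2^{-1}$ is a non-trivial deck transformation commuting with $g_2$. It coincides with $\varphi^{M_2}$ on $Y$. Therefore, for all $l\geq0$,
$$\Lambda(g_2,\mu;p,q)=\Lambda(g_2,\mu;T^lp,T^lq)=\Lambda(g_2,T^{-l}_*\mu;p,q).$$
The last term is zero for large $l$, because $T^{-l}(L_2)$ leaves every compact set and $w$ vanishes near infinity.

Put $\mu_1=\frac1e\sum_{i=0}^{e-1}(g_1^i)_*\mu$. It is an ergodic $g_1$-invariant probability on $L_1$. For $p,q\in\fix(g_1)$, \eqref{nat} gives $e\,\Lambda(g_1,\mu_1;p,q)=\Lambda(g_2,\mu;p,q)=0$. This is \eqref{zero}.

\smallskip
\emph{Step 3: the contradiction.}
Regard $g_1$ as a homeomorphism of the sphere $\tilde V\cup\{\infty\}$. It has no fixed point in $L_1$. Take $p\in\fix(g_1)$, and relatively compact discs $B\subset B'$ in $\tilde V$ with $L_1\cup\{p\}\subset B$ and $g_1(B)\subset B'$. By Step 1, there is $q\in\fix(g_1)$ outside $B'$. In the universal cover of $\tilde V\setminus\{q\}$, the lift of $g_1$ that fixes the preimages of $p$ preserves the copy of $L_1$ contained in any lift of $B'$. So $\Lambda_p(g_1,\mu_1;q,\infty)=0$.

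The map $g_1$ is isotopic to the identity relative to the three points $p,q,\infty$. Take a maximal extension of such an isotopy, and let $\delta$ be the dual function of $\mu_1$. By Lemma \ref{link}, we have $\delta(q)=\delta(\infty)$. By the same lemma and \eqref{zero}, $\delta$ is constant on $X\setminus\{\infty\}$. So $\delta$ is constant on $X$. This ends the proof of Proposition \ref{sph}. \qed

\subsection{Proof of Theorem \ref{sharp}(3)}
By Proposition \ref{sph}, applied to $\langle f,h^2\rangle$, and by Lemma \ref{meet}, all points of $K$ have the same period $d$, and $K\subset Z_d$. Since $f|_K$ is conjugate to $f^n|_K$, the integers $d$ and $n$ are coprime. This settles the case $d\leq2$, so assume $d\geq3$.

Let $Q\subset K$ be an $f$-orbit. Then $h(Q)$ is an $f^n$-orbit, hence an $f$-orbit. Put $P=Q\cup h(Q)$. By Lemma \ref{unlinked}, $f$ has order $d$ in the mapping class group of $(S^2,P)$. By Nielsen's realization theorem \cite[Theorem 7.1]{FM}, $f$ is isotopic relative to $P$ to a homeomorphism $R$ of order $d$. It is conjugate to a rotation of angle $2\pi j/d$, with $j$ coprime to $d$.

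The maps $hRh^{-1}$ and $R^n$ are both isotopic to $f^n$ relative to $h(Q)$. Consider their lifts to the hyperbolic plane that covers $S^2\setminus h(Q)$. The two families of lifts induce the same maps on the circle at infinity. Those of finite order come from the lifts that fix a point above a pole. Their rotation numbers are $\pm j/d$ for $hRh^{-1}$, and $\pm nj/d$ for $R^n$. Hence $nj\equiv\pm j\pmod d$, so $d$ divides $n-1$ or $n+1$.

Both values occur in Section \ref{periods}. \qed

\section{General compact surfaces}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
If the surface has boundary, the action extends to its double, and its minimal sets remain minimal there. If the surface is closed and non-orientable, the orientation preserving lifts of $f$ and $h$ define an action on the orientation cover. Every minimal set is then the projection of a minimal set of this action. So we may assume that the surface is closed and orientable.

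Solvable subgroups of its mapping class group are virtually abelian. This is \cite{BLM} in genus at least $2$, and holds on the torus because $GL(2,\ZZ)$ is virtually free. So for some $k\geq1$ the classes of $f^k$ and $h^k$ commute, and the class of $f^{k(n^k-1)}$ is trivial. Let $N_0$ be the order of the isotopy class of $f$. Put
$$N=N_0,\qquad N=N_0\,|\det(h_*-n\,\mathrm{Id})|,\qquad N=N_0(n^2-1),$$
in genus at least $2$, in genus $1$ and in genus $0$, respectively.

A minimal set $K$ of $\langle f,h\rangle$ contains a minimal set of $\langle f^{N_0},h\rangle$. The latter lies in $\fix(f^N)$ by Theorem \ref{sharp}. By Lemma \ref{meet}, $K\subset\fix(f^N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The closed set $\fix(f^N)$ contains all minimal sets. If their union is dense, then $f^N$ is the identity. For a distal action every orbit closure is minimal, so this applies. This proves (1).

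For (2), every non-empty compact invariant set contains a minimal set, hence a fixed point of $f^N$. On the other hand, $x\mapsto x+1$ has no periodic point in the $p$-adic integers.
\end{proof}

\begin{rem}
Lemma \ref{meet} also holds for $n\leq-2$. So Theorem \ref{main} extends to this case, by applying it to $\langle f,h^2\rangle$. Together with Theorem \ref{nonsolv}, this gives a characterization: for non-zero integers $m,n$, all minimal sets of all actions of $BS(m,n)$ on compact surfaces lie in $\per(b)$ if and only if exactly one of $|m|,|n|$ equals $1$.
\end{rem}

\end{document}
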